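# A short proof of the all-or-nothing phenomenon in sparse linear regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reeves, Xu and Zadik proved that recovery and detection of a binary $k$-sparse regression vector both jump from impossible to almost perfect at $n^*=2k\log(p/k)/\log(1+k/\sigma^2)$ samples. We prove their whole theorem in about two pages, using Jensen's inequality and one Gaussian integral. A single inequality bounds both the posterior overlap and the Kullback–Leibler divergence to the null model. It replaces the conditional second moment method and the area-theorem argument. The same proof gives the recovery transition for every $k=o(p)$ and every signal-to-noise ratio, and removes an extra hypothesis from the strong detection result.

## 1. Introduction

### The model

Let $1\le k<p$, $n\ge1$ and $\sigma>0$. We observe $(X,Y)$, where
$$Y=X\beta+W .$$
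Here $\beta=\mathbf 1_S$ for a uniformly random $k$-subset $S$ of $[p]$, the matrix $X\in\mathbb R^{n\times p}$ has i.i.d. $N(0,1)$ entries, and $W\sim N(0,\sigma^2I_n)$. These three objects are independent. Put
$$q=\frac kp,\qquad \gamma=\frac k{\sigma^2},\qquad n^*=\frac{2k\log(1/q)}{\log(1+\gamma)} .$$
Let $P$ be the law of $(X,Y)$ and $Q_\lambda$ the law of $(X,\lambda W)$. Write $Q=Q_{\lambda_0}$ for the variance-matched null, $\lambda_0=\sqrt{1+\gamma}$. Limits are taken as $p\to\infty$.

The error of an estimator is $\mathrm{MSE}(\hat\beta)=\mathbb E\|\hat\beta-\beta\|^2$, and MMSE is its minimum over all estimators. The prior mean has error $\mathrm{MSE}_0=k(1-q)$. *Strong recovery* means $\mathrm{MSE}/\mathrm{MSE}_0\to0$, and *weak recovery* means $\limsup\mathrm{MSE}/\mathrm{MSE}_0<1$. *Strong* and *weak detection* are defined in the same way, with this ratio replaced by the sum of the two error probabilities of a test.

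### Previous results

Gamarnik and Zadik [GZ] found an all-or-nothing transition for the maximum likelihood estimator when $k$ is very small. Reeves, Xu and Zadik proved their conjecture that the transition is information-theoretic.

**Theorem A** ([RXZ]). *Fix $\delta\in(0,1/2)$ and $\epsilon\in(0,1)$. There is a constant $C(\delta,\epsilon)$ such that the following holds when $\gamma\ge C(\delta,\epsilon)$.*

1. *If $k\le p^{1/2-\delta}$ and $n<(1-\epsilon)n^*$, then weak recovery and weak detection between $P$ and $Q$ are impossible.*
2. *If $k=o(p)$ and $n>(1+\epsilon)n^*$, then strong recovery is possible. If also $1+\gamma\le(k\log(p/k))^{1-c}$ for a fixed $c>0$, then strong detection between $P$ and $Q_\lambda$ is possible for every $\lambda>0$.*

Their proof of part 1 has four stages. It conditions on an event that controls $\|X(\beta+\beta')\|$ for all $\beta'$ near $\beta$. It estimates a conditional second moment in three ranges of the overlap. It then bounds the divergence contributed by the excluded event. Finally, it passes from divergence to MMSE by a mutual-information ("area theorem") argument. Their proof of strong detection uses rate-distortion theory and Gaussian concentration.

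I know of no other proof of the full theorem. The closest later results are the following.

- Luneau, Barbier and Macris [LBM] prove the recovery transition by adaptive interpolation. They treat an i.i.d. prior, fixed $\gamma$, and expected sparsity of order $p^{1-c}$ with $0<c<1/9$.
- Niles-Weed and Zadik [NZ2] give a simple argument that "all" implies "nothing" for noiseless discrete channels. It does not cover the present model and, as they note, does not bound total variation.
- Analogous transitions are known for sparse tensor PCA [NZ1], planted subgraphs [MNSSZ] and the Gaussian sequence model [T].

### The result

**Theorem 1.** *Let $\epsilon\in(0,1)$, and put $\theta=\epsilon/4$ and $\eta=q^{\theta^2}$.*

*If $n\le(1-\epsilon)n^*$, then:*

- **(a)** *$\mathrm{MMSE}\ge k(1-2\eta/\theta)$.*
- **(b)** *If $\epsilon$ and $\delta\in(0,1/2)$ are fixed, $k\le p^{1/2-\delta}$ and $\gamma\ge16^{1/\delta}$, then $D(P\|Q)\to0$ and $k-\mathrm{MMSE}\to0$.*

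*If $n\ge(1+\epsilon)n^*$, then:*

- **(c)** *The maximum likelihood estimator has $\mathrm{MSE}\le5k\eta/\theta$.*
- **(d)** *There is a single test whose total error between $P$ and $Q_\lambda$ is at most $(4\eta)^k$ for every $\lambda>0$.*

**Theorem 1 implies Theorem A, with $C=16^{1/\delta}$.** In both parts of Theorem A we have $q\to0$, so $\eta\to0$ and $\mathrm{MSE}_0\sim k$. Thus (a) rules out weak recovery, while (c) and (d) give strong recovery and strong detection. By Pinsker's inequality every test has total error at least $1-\sqrt{D(P\|Q)/2}$, so (b) rules out weak detection.

### What is new

The main contribution is the proof, which is complete in Sections 2–4. It uses no truncation or conditioning event, no concentration theorem, and no mutual information. Both impossibility statements follow from one inequality, (6) below, and all four statements use the same Gaussian integral.

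The proof also gives more than Theorem A.

- The recovery transition holds for **all** $k=o(p)$ and **all** $\sigma>0$. In [RXZ], the range $k=\Omega(\sqrt p)$ and the case of low signal-to-noise ratio were both left open.
- Strong detection needs no hypothesis on $\gamma$.
- The constant $C$ is explicit and does not depend on $\epsilon$.

Some restriction on $k$ is necessary in (b); see [RXZ, Appendix C].

### Sources of the ideas

Averaging the wrong codewords inside a logarithm and then taking a fractional moment is the soft-covering argument of Hayashi [H]; see also Hou and Kramer [HK]. Here it is applied to overlapping codewords, with an exponential tilt that also measures the estimation error.

Part (c) is a form of Gallager's bound [G]. Splitting the errors according to the correctly recovered part of the support is standard [AAS, SC]. The Gaussian integral and the concavity inequality of Section 2 appear in Joseph and Barron's analysis of superposition codes [JB]. No result of these papers is assumed below.

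## 2. Three elementary facts

Let $X_j$ be the $j$th column of $X$. For $A\subseteq[p]$ with $|A|\le k$, define
$$v_A=\sigma^2+k-|A|,\qquad R_A=Y-\sum_{j\in A}X_j,\qquad f_A=(2\pi v_A)^{-n/2}\,e^{-\|R_A\|^2/(2v_A)} .$$
The letter $B$ always ranges over the $M=\binom pk$ subsets of size $k$. Then $f_B$ is the likelihood of the support $B$, and $f_\emptyset$ is the density of $Y$ under $Q$. So the likelihood ratio and the posterior are
$$L=\frac{dP}{dQ}=\frac1M\sum_B\frac{f_B}{f_\emptyset},\qquad \mu(B)=\frac{f_B}{MLf_\emptyset}.$$

The posterior mean $\bar\beta=\sum_B\mu(B)\mathbf 1_B$ satisfies $\mathbb E\langle\bar\beta,\beta-\bar\beta\rangle=0$, so $\mathrm{MMSE}=k-\mathbb E\langle\beta,\bar\beta\rangle$. Hence
$$k-\mathrm{MMSE}=\mathbb E\sum_B\mu(B)\,|B\cap S|,\qquad D(P\|Q)=\mathbb E\log L. \tag{1}$$
Both quantities are nonnegative.

By symmetry, these expectations are unchanged if we fix the value of $S$, and we do so from now on. Every random logarithm below is bounded in absolute value by a constant times $1+\|X\|^2+\|W\|^2$, so it is integrable.

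### Averaging out the wrong columns

For every $B$,
$$\mathbb E\big[f_B\,\big|\,Y,(X_j)_{j\in S}\big]=f_{B\cap S}. \tag{2}$$
Indeed, $R_B=R_{B\cap S}-\sum_{j\in B\setminus S}X_j$. The last sum is $N(0,(k-|B\cap S|)I_n)$ and is independent of the conditioning variables. So (2) says that variances add when Gaussian densities are convolved.

### The logarithm of a sum over subsets

Let $0<\theta\le1$, and let $(x_A)_{A\subseteq S}$ be positive random variables with $\mathbb Ex_A^\theta\le z^{|A|}$. Since $(\sum x_A)^\theta\le\sum x_A^\theta$, Jensen's inequality gives
$$\mathbb E\log\sum_{A\subseteq S}x_A\le\frac1\theta\log\sum_{A\subseteq S}\mathbb Ex_A^\theta\le\frac k\theta\log(1+z)\le\frac{kz}\theta. \tag{3}$$
The same bound holds if $|A|$ is replaced by $|S\setminus A|$ in the hypothesis.

### One Gaussian integral

**Lemma 2.** *Let $A\subseteq A'\subseteq S$, $r=v_A/v_{A'}$ and $|t|\le1$. Then*
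$$\mathbb E\Big(\frac{f_{A'}}{f_A}\Big)^{t}=r^{nt/2}\Big(1-t^2+\frac{t^2}r\Big)^{-n/2}\le r^{nt(1+t)/2}.$$

*Proof.* The rows are independent, so we may take $n=1$. Since $R_A=W+\sum_{j\in S\setminus A}X_j$, the variables $U=R_A/\sqrt{v_A}$ and $V=R_{A'}/\sqrt{v_{A'}}$ are jointly Gaussian, each $N(0,1)$, with correlation $r^{-1/2}$. Moreover,
$$f_{A'}/f_A=\sqrt r\;e^{(U-V)(U+V)/2}.$$
The variables $U-V$ and $U+V$ are independent, with variances $2(1\mp r^{-1/2})$. So the exponent has the law of $\sqrt{1-1/r}\;GG'$, where $G,G'$ are independent $N(0,1)$. The equality now follows from
$$\mathbb Ee^{cGG'}=\mathbb Ee^{c^2G^2/2}=(1-c^2)^{-1/2}\qquad(|c|<1).$$
The inequality is weighted AM–GM: $1-t^2+t^2/r\ge r^{-t^2}$. ∎

For $A\subseteq S$ we always write $s=|A|$ and $\ell=k-s$. By AM–GM again,
$$v_A=\tfrac\ell k\,v_\emptyset+\tfrac sk\,v_S\ge v_\emptyset^{\ell/k}v_S^{s/k}.$$
By the definition of $n^*$, we have $(v_\emptyset/v_S)^{n/2}=(1+\gamma)^{n/2}=q^{-kn/n^*}$. Therefore
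$$(v_\emptyset/v_A)^{n/2}\le q^{-sn/n^*},\qquad (v_A/v_S)^{n/2}\ge q^{-\ell n/n^*}.$$

Now take $\theta=\epsilon/4$ and $\eta=q^{\theta^2}$, as in Theorem 1. Apply Lemma 2 to $\emptyset\subseteq A$ with $t=\theta$, and to $A\subseteq S$ with $t=-\theta$. This gives
$$\mathbb E\Big(q^{s}\,\frac{f_A}{f_\emptyset}\Big)^\theta\le q^{\theta s[1-(1+\theta)n/n^*]}\le\eta^{s}\qquad\text{if }n\le(1-\epsilon)n^*, \tag{4}$$
$$\mathbb E\Big(q^{-\ell}\,\frac{f_A}{f_S}\Big)^\theta\le q^{\theta\ell[(1-\theta)n/n^*-1]}\le\eta^{2\ell}\qquad\text{if }n\ge(1+\epsilon)n^*. \tag{5}$$
The last steps use $(1+\theta)(1-4\theta)\le1-\theta$ and $(1-\theta)(1+4\theta)\ge1+2\theta$, which hold for $0<\theta\le1/4$.

## 3. Nothing below $n^*$

Put $x_A=(eq)^{|A|}f_A/f_\emptyset$. The key inequality is
$$
\begin{aligned}
D(P\|Q)+(k-\mathrm{MMSE})
&\le\mathbb E\log\Big(L\sum_B\mu(B)\,e^{|B\cap S|}\Big)\\
&=\mathbb E\log\Big(\frac1M\sum_Be^{|B\cap S|}\frac{f_B}{f_\emptyset}\Big)\\
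&\le\mathbb E\log\Big(\frac1M\sum_Be^{|B\cap S|}\frac{f_{B\cap S}}{f_\emptyset}\Big)
\;\le\;\mathbb E\log\sum_{A\subseteq S}x_A .
\end{aligned}\tag{6}
$$
The first inequality is (1) together with Jensen's inequality for $\mu$. The second is conditional Jensen together with (2). For the third, group the sets $B$ according to $A=B\cap S$. The fraction of sets $B$ that contain $A$ is $\prod_{i=0}^{|A|-1}\frac{k-i}{p-i}\le q^{|A|}$.

**Proof of (a).** By (4) and $e^\theta\le2$, we have $\mathbb Ex_A^\theta\le(2\eta)^{|A|}$. By (3), the right side of (6) is at most $2k\eta/\theta$. ∎

**Proof of (b).** For $u,w\ge0$,
$$\log(1+u+w)\le u+\log(1+w)\le u+\tfrac1\theta\log(1+w^\theta)\le u+w^\theta/\theta .$$
Since $x_\emptyset=1$, the right side of (6) is therefore at most
$$\sum_{1\le|A|\le k/2}\mathbb Ex_A+\frac1\theta\sum_{|A|>k/2}\mathbb Ex_A^\theta ,$$
where both sums run over subsets of $S$. For large $p$, the second sum is at most $2^k(2\eta)^{k/2}=(8\eta)^{k/2}$, which tends to $0$.

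For the first sum, $n\le n^*$ and $\gamma\ge16^{1/\delta}$ give $n/k\le2\delta\log p/\log16$, that is, $4^{n/k}\le p^\delta$. Also $1-x\ge4^{-x}$ on $[0,1/2]$. So for $s\le k/2$, Lemma 2 with $t=1$ gives
$$\mathbb E\,\frac{f_A}{f_\emptyset}=\Big(\frac{v_\emptyset}{v_A}\Big)^n\le\Big(1-\frac sk\Big)^{-n}\le4^{ns/k}\le p^{\delta s}.$$
There are at most $k^s$ subsets of $S$ of size $s$, and $kq\le p^{-2\delta}$. Hence the first sum is at most $\sum_{s\ge1}(ep^{-\delta})^s$, which tends to $0$. ∎

*Remark.* The ratio $f_S/f_\emptyset$ has mean $(1+\gamma)^n$, but its geometric mean is only $(1+\gamma)^{n/2}$. This gap is why the plain second moment method stops at $n^*/2$. A small fractional moment is governed by the geometric mean, so no event has to be removed.

## 4. All above $n^*$

**Proof of (c).** Let $\hat S$ maximize $f_B$. Since $f_{\hat S}\ge f_S$,
$$|S\setminus\hat S|\le\log\sum_Be^{|S\setminus B|}\frac{f_B}{f_S}.$$
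Take expectations. As in (6), conditional Jensen and (2) let us replace $f_B$ by $f_{B\cap S}$. The number of sets $B$ with $B\cap S=A$ is
$$\binom{p-k}{\ell}\le\frac{p^\ell}{\ell!}=(\eta q)^{-\ell}\,\frac{(\eta k)^\ell}{\ell!}\le(\eta q)^{-\ell}e^{\eta k}.$$
Therefore
$$\mathbb E|S\setminus\hat S|\le\eta k+\mathbb E\log\sum_{A\subseteq S}y_A,\qquad\text{where } y_A=\Big(\frac e{\eta q}\Big)^{\ell}\frac{f_A}{f_S}.$$
By (5), $\mathbb Ey_A^\theta\le(e^\theta\eta^{2-\theta})^\ell\le(2\eta)^\ell$. So (3) gives
$$\mathrm{MSE}(\mathbf 1_{\hat S})=2\,\mathbb E|S\setminus\hat S|\le2\eta k+4k\eta/\theta\le5k\eta/\theta. \qquad ∎$$

**Proof of (d).** Put $T=(\eta q)^{-k}$. Decide for $P$ if and only if $\max_Bf_B/f_\emptyset\ge T$.

Under $Q_\lambda$, all columns of $X$ are independent of $Y$. The convolution used for (2) then gives $\mathbb E_{Q_\lambda}[f_B\mid Y]=f_\emptyset$, whatever the value of $\lambda$. By a union bound, Markov's inequality and $M\le(e/q)^k$, the error under $Q_\lambda$ is at most $M/T\le(e\eta)^k$.

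Under $P$, an error requires $Tf_\emptyset/f_S>1$. By Markov's inequality and (5) with $A=\emptyset$, this has probability at most
$$\mathbb E(Tf_\emptyset/f_S)^\theta\le\eta^{(2-\theta)k}\le\eta^k .$$
Finally, $(e\eta)^k+\eta^k\le(4\eta)^k$. ∎

This completes the proof of Theorem 1, and hence of Theorem A.

## 5. Supplement: shrinking windows

This section is not needed for Theorem A. The numbered theorems in the body of [RXZ] allow $n/n^*$ to approach $1$ at explicit rates, and the same argument covers those windows.

Apart from (4) and (5), Sections 3 and 4 used only $0<\theta\le1/2$ and $0<\eta\le1$. Part (b) also used that $n\le n^*$, that $\theta$ is fixed and that $\eta\to0$. Let $h=\log(p/k)\ge1$, and take
$$\theta=1/2,\qquad\eta=1/h .$$
We check the final bounds in (4) and (5) using the equality in Lemma 2.

**Impossibility** ([RXZ, Theorems 2 and 3]). The hypothesis on $n$ is $n\le(1-\alpha)n^*$, where
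$$\alpha=\max\Big\{\frac8{\log(1+\gamma)},\ \frac{32\log h}h\Big\}.$$
For $r=v_\emptyset/v_A$ we have $r\le(1+\gamma)^{s/k}$ and $\frac34+\frac1{4r}\ge1-\frac s{4k}\ge(\frac34)^{s/k}$. Since $\frac{16}9\le e\le(1+\gamma)^{\alpha/8}$,
$$\mathbb E\Big(q^s\frac{f_A}{f_\emptyset}\Big)^{1/2}\le q^{s/2}\Big(\tfrac{16}9(1+\gamma)\Big)^{ns/(4k)}\le q^{\frac s2[1-(1+\alpha/8)(1-\alpha)]}\le q^{7\alpha s/16}\le h^{-s}.$$
This is (4), so (a) and (b) hold in this window.

**Strong recovery** ([RXZ, Theorem 4]). The hypothesis is
$$n\ge\Big(1+\frac{\log2}{\log(1+\gamma/2)}\Big)\Big(1+\frac{4\log h}h\Big)n^*,$$
which implies $n\log(1+\gamma/2)\ge2k(h+4\log h)$. With $u=\ell/\sigma^2$,
$$\mathbb E\Big(\frac{f_A}{f_S}\Big)^{1/2}=\Big(\frac{1+u}{(1+3u/4)^2}\Big)^{n/4}\le\Big(1+\frac u2\Big)^{-n/4}\le\Big(1+\frac\gamma2\Big)^{-n\ell/(4k)}\le q^{\ell/2}h^{-2\ell}.$$
This is (5), so (c) and (d) hold in this window. In particular, the maximum likelihood estimator has $\mathrm{MSE}\le10k/\log(p/k)$.

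**Strong detection** ([RXZ, Theorem 5]). The hypotheses there give $n\to\infty$ and $M^{2/n}\le(1-\alpha)(1+\gamma)$ for a fixed $\alpha\in(0,1)$. By the proof of Lemma 2, $\log(f_S/f_\emptyset)$ has mean $\frac n2\log(1+\gamma)\ge\log M+\alpha n/2$ and variance at most $n$. Use the test in (d) with $T=Me^{\alpha n/4}$. By the inequalities of Markov and Chebyshev, its total error is at most $e^{-\alpha n/4}+16/(\alpha^2n)$, which tends to $0$.

## References

- **[AAS]** C. Aksoylar, G. Atia, V. Saligrama. Sparse signal processing with linear and nonlinear observations: a unified Shannon-theoretic approach. *IEEE Trans. Inf. Theory* 63 (2017).
- **[G]** R. G. Gallager. A simple derivation of the coding theorem and some applications. *IEEE Trans. Inf. Theory* 11 (1965).
- **[GZ]** D. Gamarnik, I. Zadik. Sparse high-dimensional linear regression. Estimating squared error and a phase transition. *Ann. Statist.* 50 (2022), 880–903. Preliminary version in COLT 2017.
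- **[H]** M. Hayashi. General non-asymptotic and asymptotic formulas in channel resolvability and identification capacity and their application to wire-tap channel. *IEEE Trans. Inf. Theory* 52 (2006). arXiv:cs/0503088.
- **[HK]** J. Hou, G. Kramer. Informational divergence approximations to product distributions. arXiv:1302.0215.
- **[JB]** A. Joseph, A. R. Barron. Least squares superposition codes of moderate dictionary size are reliable at rates up to capacity. *IEEE Trans. Inf. Theory* 58 (2012).
- **[LBM]** C. Luneau, J. Barbier, N. Macris. Information theoretic limits of learning a sparse rule. arXiv:2006.11313.
- **[MNSSZ]** E. Mossel, J. Niles-Weed, Y. Sohn, N. Sun, I. Zadik. Sharp thresholds in inference of planted subgraphs. COLT 2023. arXiv:2302.14830.
- **[NZ1]** J. Niles-Weed, I. Zadik. The all-or-nothing phenomenon in sparse tensor PCA. NeurIPS 2020. arXiv:2007.11138.
- **[NZ2]** J. Niles-Weed, I. Zadik. It was "all" for "nothing": sharp phase transitions for noiseless discrete channels. *IEEE Trans. Inf. Theory* 69 (2023), 5188–5202.
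- **[RXZ]** G. Reeves, J. Xu, I. Zadik. The all-or-nothing phenomenon in sparse linear regression. COLT 2019; *Math. Stat. Learn.*, doi:10.4171/msl/22. Theorem numbers refer to arXiv:1903.05046.
- **[SC]** J. Scarlett, V. Cevher. Limits on support recovery with probabilistic models: an information-theoretic framework. *IEEE Trans. Inf. Theory* 63 (2017).
- **[T]** K. Takeuchi. Direct and converse theorems in estimating signals with sublinear sparsity. arXiv:2601.14621.
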